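# Sharp Power Guarantees for Cheap Permutation Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheap permutation tests save time by permuting $s$ bins of data instead of $n$ datapoints. For U-statistics with finite variance, the known guarantees require both the bin count and the separation to grow polynomially in $1/\alpha$, where $\alpha$ is the level. We determine how large each must be. For equal sample sizes and enough permutations, about $\log_2(1/\alpha)$ bins are necessary, and $1+\epsilon$ times as many suffice. We give a separation threshold that is explicit in the level, the type II error, the bin count and both sample sizes, and we prove that it is optimal up to a universal constant. The threshold is logarithmic in $1/\alpha$ for samples of comparable size, where it also improves the known finite-variance guarantees for standard permutation tests. For very unbalanced samples it is necessarily polynomial. The same method gives a logarithmic guarantee and the optimal bin count for cheap independence testing.

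## 1 Introduction

A permutation test controls its type I error exactly, but it evaluates its statistic once per permutation. Domingo-Enrich, Dwivedi and Mackey [1] removed most of this cost by splitting the data into $s$ bins and permuting whole bins. For a quadratic statistic, $B$ permutations then add only $O(Bs^2)$ operations.

Their main theorem [1, Thm. 1] concerns a two-sample U-statistic with mean $\theta$ and finite variance components $\psi_1,\psi_2$. To guarantee power $1-\beta$ at level $\alpha$ with equal sample sizes, it requires
$$
s\gtrsim(\alpha\beta)^{-1/3}\qquad\text{and}\qquad \theta\gtrsim\sqrt{\frac{\psi_1}{n\beta}}+\frac{\sqrt{\psi_2}}{n\sqrt{\alpha\beta}} .
$$
Put $\ell=\log(e/\alpha)$. In Sec. 3 we show that, for the same test and the same moment assumption, these conditions can be replaced by
$$
s\gtrsim\ell\qquad\text{and}\qquad \theta\gtrsim\sqrt{\frac{\psi_1}{n}}\Big(\frac1{\sqrt\beta}+\frac{\ell}{\sqrt s}\Big)+\frac{\sqrt{\psi_2}}{n}\Big(\ell+\sqrt{\frac\ell\beta}\Big),
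$$
given enough permutations. Our theorem covers every ratio of sample sizes and every permutation count. In Sec. 4 we show that none of these terms can be reduced.

### 1.1 Related work

Kim, Balakrishnan and Wasserman [3, Thm. 4.1] proved the finite-variance guarantee with factor $(\alpha\beta)^{-1/2}$ for standard permutation tests, and [1] extended it to bins. For tests that resample individual points, a logarithm in $1/\alpha$ was obtained by Fromont, Laurent and Reynaud-Bouret [4], in [3, Sec. 6], and by Schrab et al. [5]. These arguments bound a Rademacher chaos by a Frobenius norm and then apply Markov's inequality to that norm. With comparable samples and finite variance, this gives the factor $\ell/\sqrt\beta$. We replace it by the optimal $\ell+\sqrt{\ell/\beta}$.

Guarantees logarithmic in both error rates are known for bounded positive-definite kernels [6, 8]; see the survey [7]. Cheap tests with logarithmically many bins appear in [1, Thms. 3–4], for positive-definite kernels that are sub-Gaussian or bounded. We assume neither positive definiteness nor any moment beyond the second.

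Koning and Hemerik [10] and Kim and Kim [9] studied the power of restricted permutation schemes in location models. We know of no earlier finite-sample lower bound that matches a U-statistic permutation guarantee in all of its parameters.

Our treatment of Monte Carlo error builds on the order-statistic bound of [1, 2]. The harmonic decomposition in App. A, and the idea of comparing a slice with a product measure, are standard in the analysis of Boolean functions [16].

### 1.2 Contributions

1. Thm. 1 gives a power guarantee for cheap homogeneity testing at every ratio of sample sizes. Thm. 3 shows that its threshold is optimal.
2. Thm. 1 and Prop. 2 identify the number of bins needed, including the leading constant.
3. Thm. 2 gives a logarithmic guarantee for cheap independence testing with the optimal number of bins. It corrects [1, Thm. 2], which omits a necessary condition on $s$.
4. Both upper bounds follow from Prop. 1, which applies the Efron–Stein inequality to a high moment of the permutation distribution.

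### 1.3 Notation

We write $[n]=\{1,\dots,n\}$, $(a)_j=a(a-1)\cdots(a-j+1)$ and $g(\mu,\nu)=\iint g\,d\mu\,d\nu$. A point used as an argument stands for its point mass. The letters $C,c$ denote positive universal constants that may change from line to line. Throughout, $\alpha,\beta\in(0,1)$, $B\ge1/\alpha-1$, and
$$
\ell=\log(e/\alpha),\qquad K=\lfloor\alpha(B+1)\rfloor,\qquad \alpha^\star=\frac{\alpha}{2e}\Big(\frac\beta3\Big)^{1/K}.
$$
In particular, $\alpha^\star\ge\alpha/(2e^2)$ once $K\ge\log(3/\beta)$.

## 2 Background on cheap permutation testing

Each test of [1] is described by a set $\Omega$ of binary assignments, an observed assignment $\delta^0\in\Omega$, and a statistic $T(\delta)$. It draws $\delta^1,\dots,\delta^B$ independently and uniformly from $\Omega$. Let $E$ count the values $T(\delta^b)$, $b\geq 1$, that rank above $T(\delta^0)$, with ties broken at random. The test rejects with probability
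$$
\min\{1,\max\{0,\alpha(B+1)-E\}\}.
$$

### 2.1 Homogeneity testing

We observe independent i.i.d. samples from $P$ and $Q$ of sizes $2\le n_1\le n_2$, concatenated as $X_1,\dots,X_n$. They are cut into $s$ consecutive bins of equal size. The first sample fills $s_1$ bins and the second fills $s_2=s-s_1$. Put $\lambda=n_1/n=s_1/s$.

An assignment is the indicator $\delta$ of a set $S$ of $s_1$ bins, so $|\Omega|=\binom s{s_1}$. The observed set is $S_0=[s_1]$. We write $i\in S$ when datapoint $i$ lies in a bin of $S$. For a symmetric base function $g$, the statistic is
$$
U(S)=\sum_{i\ne j}w_{ij}\,g(X_i,X_j),\qquad
w_{ij}=\begin{cases}1/(n_1)_2&i,j\in S,\\ 1/(n_2)_2&i,j\notin S,\\ -1/(n_1n_2)&\text{otherwise.}\end{cases}
$$
This is [1, Alg. 1]. Taking $s=n$ gives the standard permutation test. With $D=P-Q$ and $f(x)=g(x,D)$, define
$$
\theta=g(D,D)=\mathbb EU(S_0),\qquad \psi_1=\max\{\operatorname{Var}_Pf,\operatorname{Var}_Qf\},\qquad \psi_2=\max_{\mu,\nu\in\{P,Q\}}\iint g^2\,d\mu\,d\nu .
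$$
In the notation of [1], $\psi_1=\psi_{Y,1}=\psi_{Z,1}$ and $\psi_2=\psi_{YZ,2}$. We always have $|\theta|\le4\sqrt{\psi_2}$ and $\psi_1\le4\psi_2$.

### 2.2 Independence testing

We observe i.i.d. pairs $(Y_i,Z_i)_{i\in[n]}$ from $\Pi$, with marginals $P$ and $Q$. They are cut into an even number $s$ of equal bins, and $\Omega=\{0,1\}^{s/2}$. The $Z$-values of bins $j$ and $j+s/2$ are exchanged, in order, when $\delta_j=0$. Thus $\delta^0=(1,\dots,1)$.

Let $\pi$ be the induced permutation of $[n]$. For symmetric square-integrable base functions, put $G^Y_{ij}=g_Y(Y_i,Y_j)$ and $G^Z_{ij}=g_Z(Z_i,Z_j)$. One quarter of the V-statistic of [1, Alg. 2] is
$$
T(\delta)=\frac1{n^2}\sum_{i,j}G^Y_{ij}G^Z_{\pi i,\pi j}-\frac2{n^3}\sum_{i,j,k}G^Y_{ij}G^Z_{\pi i,k}+\frac1{n^4}\sum_{i,j,k,l}G^Y_{ij}G^Z_{kl}. \tag{1}
$$
Let $\bar g_Y(y,y')=g_Y(y,y')-g_Y(y,P)-g_Y(P,y')+g_Y(P,P)$, define $\bar g_Z$ likewise, and set $\bar g=\bar g_Y\bar g_Z$. In this setting $f(x)=\bar g(x,\Pi)$ and
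$$
\theta=\bar g(\Pi,\Pi),\qquad\psi_1=\max\{\operatorname{Var}_\Pi f,\operatorname{Var}_{P\times Q}f\},\qquad \psi_2=\max_{i,j,k,l\in[4]}\mathbb E\big[(G^Y_{ij}G^Z_{kl})^2\big].
$$
The separation parameter of [1] is $\mathcal U=4\theta$. Unlike its counterpart in [1], our $\psi_2$ includes the diagonal terms of the V-statistic.

## 3 Power of cheap testing

### 3.1 Power guarantees for homogeneity testing

Define
$$
h=\log\frac e\lambda,\qquad J=\frac\ell h,\qquad\kappa=\sqrt{\frac J\lambda},\qquad\chi=\kappa+\frac1{\sqrt{\lambda\beta}}, \tag{2}
$$
and let $r>0$ solve $s_1r\log(1+r/\lambda)=\ell$. The number $r$ measures how strongly a random assignment can correlate with the observed one at level $\alpha$. Our threshold is
$$
\Gamma(\psi_1,\psi_2)=\sqrt{\frac{\psi_1}{n_1\beta}}+\sqrt{\frac{\psi_1}{n_1}}\min\Big\{r\chi,\frac1{\sqrt{s\alpha\beta}}\Big\}+\frac{\sqrt{\psi_2}}{n_1}\min\Big\{\kappa\chi,\frac1{\sqrt{\alpha\beta}}\Big\}. \tag{3}
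$$
The following theorem is proved in App. B.

**Theorem 1 (Power of cheap homogeneity testing).** *Suppose that $\psi_2<\infty$ and $\binom s{s_1}\ge(6/\alpha^\star)^{1+\epsilon}$ for some $\epsilon\in(0,1]$. The cheap homogeneity test has power at least $1-\beta$ whenever*
$$
\theta>C\epsilon^{-2}\,\Gamma(\psi_1,\psi_2).
$$

**Remark 1 (Comparison with [1, Thm. 1]).** For $s<n$, that theorem needs $s_1^3\gtrsim1/(\alpha^\star\beta)$. Its threshold is at least a constant times
$$
\sqrt{\frac{\psi_1}{n_1}}\Big(\frac1{\sqrt\beta}+\frac1{s_1\sqrt{\alpha^\star\beta}}\Big)+\frac{\sqrt{\psi_2}}{n_1\sqrt{\alpha^\star\beta}}.
$$
In that range, $\Gamma$ is never of larger order. If $\lambda s_1\le1$, then $s\ge s_1^2$. Otherwise $r\le C\ell\sqrt{\lambda/s_1}$, so $r\chi\le C\ell^{3/2}/\sqrt{s_1\beta}\le C/\sqrt\beta$.

The threshold simplifies when $n_2=O(n_1)$. Any design can be brought to this case by discarding data.

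**Corollary 1 (Logarithmic guarantee for all sample sizes).** *Let $s\le2n_1$ be even with $\binom s{s/2}\ge(6/\alpha^\star)^2$. Trim both samples to the largest multiple of $s/2$ not exceeding $n_1$. The cheap test has power at least $1-\beta$ whenever*
$$
\theta>C\Big[\sqrt{\frac{\psi_1}{n_1}}\Big(\frac1{\sqrt\beta}+\frac\ell{\sqrt s}\Big)+\frac{\sqrt{\psi_2}}{n_1}\Big(\ell+\sqrt{\frac\ell\beta}\Big)\Big]. \tag{4}
$$
*If $g$ is a positive-definite kernel, it suffices that $\theta>C\sqrt{\psi_2}\,(\ell+1/\beta)/n_1$.*

The only term of (4) that depends on $s$ is absorbed by the others once $s\ge\beta\ell^2$. For positive-definite kernels, $s\asymp\log(1/\alpha^\star)$ is already enough. For example, the kernel $g(x,x')=\mathbf 1_{x=x'}$ detects discrete separations
$$
\|P-Q\|_2>C\max(\|P\|_2,\|Q\|_2)^{1/2}\sqrt{(\ell+1/\beta)/n_1}.
$$
The corresponding guarantee in [1] is polynomial in $1/\alpha$.

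### 3.2 Power guarantees for independence testing

The next theorem is proved in App. C.

**Theorem 2 (Power of cheap independence testing).** *Suppose that $\psi_2<\infty$ and $2^{s/2}\ge(6/\alpha^\star)^{1+\epsilon}$ for some $\epsilon\in(0,1]$. The cheap independence test has power at least $1-\beta$ whenever*
$$
\theta>C\epsilon^{-2}\Big[\sqrt{\frac{\psi_1}n}\Big(\sqrt\ell+\frac1{\sqrt\beta}\Big)+\frac{\sqrt{\psi_2}}n\Big(\ell+\sqrt{\frac\ell\beta}\Big)\Big].
$$

In [1, Thm. 2], both variance terms carry the factor $(\alpha^\star\beta)^{-1/2}$.

### 3.3 Permutation norm method

Let the data consist of independent blocks $W_1,\dots,W_m$. Let $\Omega$ be one of the following:

- the cube $\{0,1\}^m$, in which case we put $\lambda=1/2$;
- the slice $\{\delta\in\{0,1\}^m:\sum_i\delta_i=m_1\}$ with $1\le m_1\le m/2$, in which case $\lambda=m_1/m$.

Define $h,\kappa,\chi$ by (2). We write $\|\cdot\|_p$ for the $L^p$ norm over a uniform $\delta\in\Omega$, with the data held fixed.

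**Definition 1 (Local statistic).** A function $F(W,\delta)$ is *local of degree $d\in\{1,2\}$ and scale $\sigma$* if:

1. For each $W$, it is a polynomial in $\delta$ of degree at most $d$.
2. For each $\delta$, it is a sum of square-integrable functions of at most four blocks each, and $\mathbb E_WF^2\le\sigma^2$.
3. Replacing $W_i$ changes $F$ by a function that, for each fixed value of $\delta_i$, is a polynomial of degree at most $d-1$.

Property 3 says that one block affects the permutation distribution only through a polynomial of lower degree. This is why $\beta^{-1/2}$ multiplies $\sqrt\ell$ instead of $\ell$. The following result is proved in App. A.

**Proposition 1 (Permutation norm method).** *Let $T=\rho^2\theta+2\rho\Lambda+R$. Here $\rho$ depends only on $\delta$ and satisfies $\rho(\delta^0)=1$, while $\Lambda$ and $R$ are local of degrees $1$ and $2$ and scales $\sigma_1$ and $\sigma_2$. Suppose that, for some $\eta\in(0,1)$ and $\bar r>0$,*
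$$
\Pr(|\rho|>1-\eta)\le\alpha^\star/3\qquad\text{and}\qquad\Pr(|\rho|>u\bar r)\le e^{-u\ell}\ \text{ for all }u\ge1. \tag{5}
$$
*The test has power at least $1-\beta$ whenever*
$$
\eta\theta>C\Big[\frac{\sigma_1}{\sqrt\beta}+\sigma_1\min\Big\{\bar r\chi,\frac{\|\rho\|_2}{\sqrt{\alpha\beta}}\Big\}+\sigma_2\min\Big\{\kappa\chi,\frac1{\sqrt{\alpha\beta}}\Big\}\Big].
$$

## 4 Optimality of cheap testing

### 4.1 The number of bins

We first record an elementary limit that applies to every statistic.

**Proposition 2 (Necessary number of assignments).** *Every test of the form in Sec. 2 has power at most $\alpha|\Omega|$.*

*Proof.* Fix the data. If $\delta^0$ were uniform on $\Omega$, then $E$ would be uniform on $\{0,\dots,B\}$, and the test would reject with probability $\alpha$. The $|\Omega|$ rejection probabilities are nonnegative and have average $\alpha$, so each is at most $\alpha|\Omega|$. ∎

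Fix $\beta$, take $K\ge\log(3/\beta)$, and let $\alpha\to0$. Balanced homogeneity testing then needs $\log_2(1/\alpha)-O(1)$ bins, and independence testing needs $2\log_2(1/\alpha)-O(1)$. By Thms. 1 and 2, any fixed factor larger than one times these counts suffices.

**Remark 2 (Two bins do not suffice).** The guarantee [1, Thm. 2] is stated for every $s$, including $s=2$. By Prop. 2, the power with two bins is at most $2\alpha$, whatever the sample size.

### 4.2 The separation threshold

Our lower bound is proved in App. D.

**Theorem 3 (Sharpness of the homogeneity threshold).** *There is a universal $c_0>0$ with the following property. Let $\alpha,\beta\le c_0$ and $n_1\ge1/c_0$, and let $s$ be any bin count. Suppose that either*

*(a) $\alpha\le\lambda^{1/c_0}$, or*

*(b) $B=\lceil1/\alpha\rceil-1$.*

*Then for all $u_2>0$ and $u_1\in[0,u_2]$, there are finitely supported $P,Q$ and a symmetric $g$ such that*
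$$
\psi_1\le u_1,\qquad\psi_2\le u_2,\qquad\theta\ge c_0\min\{\Gamma(u_1,u_2),\sqrt{u_2}\},
$$
*and the cheap homogeneity test has power less than $1-\beta$.*

The minimum with $\sqrt{u_2}$ is unavoidable because $\theta\le4\sqrt{\psi_2}$. By (b), $\Gamma$ is the best threshold valid for all $B$, at every ratio of sample sizes. By (a), it is also the best for each individual $B$ when $\alpha\le\lambda^{1/c_0}$. This includes all comparable sample sizes at small levels.

**Remark 3 (Unbalanced samples).** When $\alpha=\lambda^{1/c_0}$, the factor $\kappa\chi$ is of order $\alpha^{-c_0}\beta^{-1/2}$. Polynomial dependence on $1/\alpha$ is therefore real for unbalanced samples, even for the standard test with any number of permutations. The trimmed test of Cor. 1 has a smaller worst-case threshold, although it uses less data.

**Remark 4 (The factor $\ell$ is needed by every test).** Take $g(x,x')=xx'$, $Q=\mathrm{Ber}(1/2)$ and $P=\mathrm{Ber}(1/2+t)$, so that $\theta=t^2$. The data have Kullback–Leibler divergence at most $4n_1t^2$ from the null $(Q,Q)$. By data processing, power $1/2$ at level $\alpha$ requires $\theta\ge\log(1/(4\alpha))/(8n_1)$. Thus the dependence on $\alpha$ in Cor. 1 is minimax optimal. In particular, the factor $\log^{1/4}(1/\alpha^\star)$ printed in [1, Thm. 3] for $\sqrt\theta$ cannot be correct.

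## 5 Discussion and extensions

We have determined the bin count and the finite-variance separation threshold of cheap homogeneity testing. Three questions remain open. First, our constants are universal but not explicit, unlike those of [1]. Second, when $\alpha>\lambda^{1/c_0}$, using more than the minimal number of permutations may lower the threshold below $\Gamma$. Third, for independence testing we have proved that the bin count is optimal, but not that every term of the threshold is.

The factors $\beta^{-1/2}$ in Thm. 3 arise from the sensitivity of the U-statistic to one outlier. Avoiding them requires a different statistic, such as a median of U-statistics [17].

## Appendix A. Proof of Prop. 1: Permutation norm method

For $p\ge2$, let $\kappa_p=\sqrt{p/(\lambda h)}$. Since $\lambda h\le1$, we have $\kappa_p\ge1$, and likewise $\kappa\ge1$.

**Lemma A.1 (Moments of quadratic polynomials).** *A polynomial $F$ of degree at most $d\le2$ on $\Omega$ satisfies $\|F\|_p\le C\kappa_p^d\|F\|_2$.*

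*Proof.* Let $\delta'$ have i.i.d. $\mathrm{Ber}(\lambda)$ coordinates, and let $\xi_i=\delta'_i-\lambda$. The Kearns–Saul inequality [11, 12] states that
$$
\mathbb Ee^{t\xi_i}\le\exp\Big\{\frac{(1-2\lambda)t^2}{4\log((1-\lambda)/\lambda)}\Big\}\le e^{Ct^2/h}\qquad(t\in\mathbb R),
$$
with the middle expression read as a limit at $\lambda=1/2$. The moment bound for sub-Gaussian sums and the Hanson–Wright inequality [13] therefore give
$$
\Big\|\sum_ia_i\xi_i\Big\|_p\le C\sqrt{p/h}\,\|a\|_2,\qquad\Big\|\sum_{i\ne j}A_{ij}\xi_i\xi_j\Big\|_p\le C(p/h)\|A\|_F. \tag{6}
$$
For the cube, the lemma follows by orthogonality of the homogeneous parts in $\xi$.

On the slice, write $F=F_0+F_1+F_2$, where $F_0$ is constant, $F_1=\sum_i a_i\delta_i$ and $F_2=\sum_{i\ne j}A_{ij}\delta_i\delta_j$ with $A$ symmetric. If $m_1=1$ or $d\le 1$, take $A=0$. We can arrange that $\sum_ia_i=0$ and that $A$ has zero row sums. Indeed, subtracting $u_i+u_j$ from $A_{ij}$ only changes the linear part, and subtracting a constant from $a$ only changes $F_0$.

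The three parts are then orthogonal. Expanding the squares gives
$$
\|F_1\|_2^2=\frac{m_1(m-m_1)}{(m)_2}\|a\|_2^2\ge\frac\lambda2\|a\|_2^2,\qquad
\|F_2\|_2^2=2\frac{(m_1)_2(m-m_1)_2}{(m)_4}\|A\|_F^2\ge\frac{\lambda^2}8\|A\|_F^2. \tag{7}
$$

Couple $\delta'$ to $\delta$ as follows. Draw $m'\sim\mathrm{Bin}(m,\lambda)$, and delete or add ones uniformly at random until there are $m'$ of them. The zero-sum conditions give $F_j(\mathbf 1-\delta)=(-1)^jF_j(\delta)$. Hence, for each nonzero part $F_j$ with $j\in\{1,2\}$,
$$
\mathbb E[F_j(\delta')\mid\delta,m']=F_j(\delta)\times\begin{cases}(m')_j/(m_1)_j&m'\le m_1,\\ (m-m')_j/(m-m_1)_j&m'>m_1.\end{cases}
$$
The multiplier is nonnegative, and its mean is at least $c$. If $m_1\ge16$, it is at least $1/5$ on the event $|m'-m_1|\le2\sqrt{m_1}$, which has probability at least $3/4$. If $m_1<16$, then $\Pr(m'=m_1)\ge c$ because $m_1$ is the mode.

By Jensen's inequality, $\|F_j(\delta)\|_p\le C\|F_j(\delta')\|_p$. The zero-sum conditions also give $F_j(\delta')=F_j(\xi)$. Now (6), (7) and orthogonality finish the proof. ∎

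**Lemma A.2 (Mean and variance of a permutation norm).** *If $F$ is local of degree $d$ and scale $\sigma$, then*
$$
\mathbb E_W\|F\|_p\le C\kappa_p^d\sigma,\qquad\operatorname{Var}_W\|F\|_p\le C\kappa_p^{2d-2}\sigma^2/\lambda.
$$

*Proof.* The first bound follows from Lem. A.1 and $\mathbb E_W\|F\|_2^2\le\sigma^2$.

Let $D_i$ be the change in $F$ when $W_i$ is replaced by an independent copy. The norm $\|F\|_p$ changes by at most $\|D_i\|_p$.

Given $\delta_i$, the other coordinates are constant, uniform on a cube, or uniform on a slice. In the last case, both zeros and ones have density at least $\lambda/2$. Since $u\log(e/u)$ is increasing on $(0,1]$, Lem. A.1 applies conditionally with the same $\kappa_p$, up to a constant. Each value of $\delta_i$ has probability at least $\lambda$, so property 3 yields
$$
\|D_i\|_p\le C\kappa_p^{d-1}\lambda^{-1/2}\|D_i\|_2.
$$

For fixed $\delta$, let $F=\sum_{|I|\le4}F_I$ be the Hoeffding decomposition over blocks. Then
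$$
\tfrac12\sum_i\mathbb E_WD_i^2=\sum_I|I|\,\mathbb E_WF_I^2\le4\sigma^2.
$$
The Efron–Stein inequality [14, Thm. 3.1] bounds $\operatorname{Var}_W\|F\|_p$ by $\frac12\sum_i\mathbb E_W\|D_i\|_p^2$, which proves the second claim. ∎

**Representing the critical value.** Let $q_t(F)=\inf\{x:\Pr_\delta(F>x)\le t\}$. Given the data, the permuted statistics can be generated as $q_{V_b}(T)$ with $V_1,\dots,V_B$ independent uniform variables. Their $K$-th largest value is $q_\tau(T)$, where $\tau$ is the $K$-th smallest $V_b$ and is independent of the data. The test rejects whenever $T(\delta^0)>q_\tau(T)$.

Since $B/K\le2/\alpha$,
$$
\Pr(\tau\le t)\le\min\Big\{\frac{Bt}K,\binom BKt^K\Big\}\le\min\Big\{\frac{2t}\alpha,\Big(\frac{2et}\alpha\Big)^K\Big\}. \tag{8}
$$
Thus $\tau>\alpha^\star$ with probability at least $1-\beta/3$. On that event, (5) and a union bound give
$$
q_\tau(T)\le(1-\eta)\theta+2q_{\tau/3}(|\rho\Lambda|)+q_{\tau/3}(|R|). \tag{9}
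$$
We bound each of the last two quantiles in two ways.

**Second-moment bound.** If $q_{\tau/3}(|F|)>x$, then $\tau<3\Pr_\delta(|F|>x)$. By (8), this has probability at most $6\,\mathbb E_W\|F\|_2^2/(\alpha x^2)$. So each of the bounds
$$
q_{\tau/3}(|\rho\Lambda|)\le\frac{6\sigma_1\|\rho\|_2}{\sqrt{\alpha\beta}},\qquad q_{\tau/3}(|R|)\le\frac{6\sigma_2}{\sqrt{\alpha\beta}} \tag{10}
$$
holds with probability at least $1-\beta/6$.

**High-moment bound.** Put $\nu=\max\{0,\log(6\alpha/\tau)\}$, $\zeta=1+\nu/\ell$ and $p=\zeta\ell$. By (8), $\Pr(\nu>x)\le12e^{-x}$, so every fixed moment of $\nu$ and $\zeta$ is universally bounded. Also $p\ge\log(6e/\tau)>2$ and $\kappa_p=\kappa\sqrt\zeta$. Markov's inequality and (5) give
$$
q_{\tau/3}(|\rho\Lambda|)\le q_{\tau/6}(|\rho|)\,q_{\tau/6}(|\Lambda|)\le e\bar r\zeta\|\Lambda\|_p,\qquad q_{\tau/3}(|R|)\le e\|R\|_p.
$$

For $F$ local of degree $d$ and scale $\sigma$, apply Lem. A.2 conditionally on $\tau$. It shows that $\zeta^{2-d}\|F\|_p$ is at most $C\sigma\kappa^d\zeta^2$ plus a variable whose $L^2$ norm is at most $C\sigma\kappa^{d-1}/\sqrt\lambda$. Since $\kappa/\ell\le1/\sqrt\lambda$,
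$$
\kappa^d\zeta^2\le\kappa^d+\kappa^{d-1}(2\nu+\nu^2)/\sqrt\lambda.
$$
Chebyshev's inequality now gives $\zeta^{2-d}\|F\|_p\le C\sigma\kappa^{d-1}\chi$ with probability at least $1-\beta/6$. So each of the bounds
$$
q_{\tau/3}(|\rho\Lambda|)\le C\sigma_1\bar r\chi,\qquad q_{\tau/3}(|R|)\le C\sigma_2\kappa\chi \tag{11}
$$
holds with probability at least $1-\beta/6$.

**Putting everything together.** For each quantile in (9), use the smaller of (10) and (11). By Chebyshev's inequality, $T(\delta^0)\ge\theta-C(\sigma_1+\sigma_2)/\sqrt\beta$ with probability at least $1-\beta/3$. Since $\beta^{-1/2}\le\min\{\kappa\chi,(\alpha\beta)^{-1/2}\}$, the assumed separation gives $T(\delta^0)>q_\tau(T)$ outside events of total probability at most $\beta$. ∎

## Appendix B. Proof of Thm. 1: Power of cheap homogeneity testing

### B.1 Decomposing the statistic

Let $y_i=\mathbf 1_{i\le n_1}$, so that $X_i$ has law $P_i=Q+y_iD$. Put $v_i=1/n_1$ for $i\in S$ and $v_i=-1/n_2$ otherwise, and let $\rho=\sum_iv_iy_i$.

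The rows of $w$ sum to zero. If $n_{11}$ datapoints lie in $S\cap S_0$, direct summation gives
$$
\sum_{j\ne i}w_{ij}y_j=v_i(\rho+e_i),\qquad e_i=\begin{cases}(n_{11}-n_1y_i)/(n_1)_2&i\in S,\\ (n_2y_i-n_1+n_{11})/(n_2)_2&i\notin S.\end{cases} \tag{12}
$$
In both cases $|e_i|\le|v_i|\le1/n_1$. Hence $\omega=\sum_{i\ne j}w_{ij}y_iy_j$ satisfies $|\omega-\rho^2|\le1/n_1$. At $S=S_0$ we have $\rho=\omega=1$ and $e_i=0$.

Let $\phi_i=f(X_i)-P_if$, and let $\tilde g_{ij}=g(X_i,X_j)-g(X_i,P_j)-g(P_i,X_j)+g(P_i,P_j)$. Then
$$
g(X_i,X_j)=y_iy_j\theta+y_j\phi_i+y_i\phi_j+\tilde g_{ij}+(\text{terms depending on only one of }i,j).
$$
The last terms cancel in $U$ because the rows of $w$ sum to zero. Thus $U=\rho^2\theta+2\rho\Lambda+R$, where
$$
\Lambda=\sum_iv_i\phi_i,\qquad R=(\omega-\rho^2)\theta+2\sum_iv_ie_i\phi_i+\sum_{i\ne j}w_{ij}\tilde g_{ij}.
$$
For fixed $S$, we have $\sum_i v_i^2\le2/n_1$ and $\sum_{i\ne j} w_{ij}^2\le6/n_1^2$. Orthogonality gives
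$$
\mathbb E\Lambda^2\le\frac{2\psi_1}{n_1},\qquad\mathbb ER^2\le\frac{\theta^2}{n_1^2}+\frac{8\psi_1}{n_1^3}+\frac{12\psi_2}{n_1^2}\le\frac{44\psi_2}{n_1^2}.
$$

Take the bins as blocks. Each term of $U$ depends on at most two blocks and on their coordinates of $\delta$. Each term of $\Lambda$ depends on one block and its coordinate, and $\rho$ is affine. So $\Lambda$ is local of degree 1, and $R=U-\rho^2\theta-2\rho\Lambda$ is local of degree 2.

### B.2 Bounding the overlap

Let $k$ be the number of bins in $S\cap S_0$. It is hypergeometric with mean $\mu=\lambda s_1$, and
$$
\rho=\frac{k-\mu}{s_1(1-\lambda)},\qquad\|\rho\|_2^2=\frac1{s-1}. \tag{13}
$$
By [15, Thm. 4], the moment generating function of $k$ is at most that of $\mathrm{Bin}(s_1,\lambda)$. Bennett's bound then gives
$$
\Pr(|k-\mu|\ge x)\le2\exp\{-\tfrac x2\log(1+x/\mu)\}.
$$
Taking $x=4us_1r$ yields $\Pr(|\rho|>8ur)\le2e^{-2u\ell}\le e^{-u\ell}$ for $u\ge1$. We may therefore use $\bar r=8r$ in (5).

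For the other condition in (5), put $t=\epsilon^2/36$ and $\eta=t/3$. We have
$$
1-\rho=(s_1-k)\Big(\frac1{s_1}+\frac1{s_2}\Big),\qquad1+\rho=\frac k{s_1}+\frac{s_2-s_1+k}{s_2}.
$$
If $\rho>1-\eta$, then $\delta$ is within Hamming distance $2\eta s_1$ of $\delta^0$. If $\rho<-(1-\eta)$, then $s_2\le2s_1$, and $\delta$ is within distance $3\eta s_1$ of $\mathbf 1-\delta^0$.

A Hamming ball of radius $ts_1$ has at most
$$
\Big(\frac e{t\lambda}\Big)^{ts_1}\le\lambda^{-s_1t(1+\log_2(e/t))}\le|\Omega|^{3\sqrt t}=|\Omega|^{\epsilon/2}
$$
points. Here we used $\lambda\le1/2$, $|\Omega|\ge\lambda^{-s_1}$, and $t(1+\log_2(e/t))\le3\sqrt t$ on $(0,1]$. Hence
$$
\Pr(|\rho|>1-\eta)\le2|\Omega|^{\epsilon/2-1}\le2|\Omega|^{-1/(1+\epsilon)}\le\alpha^\star/3.
$$
Prop. 1 now proves Thm. 1. ∎

### B.3 Proof of Cor. 1: Logarithmic guarantee for all sample sizes

Trimming leaves at least $n_1/2$ points in each sample and makes $\lambda=1/2$. The bin condition gives $s\ge c\ell$. Therefore $r\asymp\sqrt{\ell/s}$, $\kappa\asymp\sqrt\ell$ and $\chi\asymp\sqrt\ell+\beta^{-1/2}$. Substituting in (3) gives (4).

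Suppose now that $g$ is positive definite, and let $fP$ be the signed measure with density $f$ with respect to $P$. Two applications of Cauchy–Schwarz give
$$
(Pf^2)^2=g(fP,D)^2\le g(fP,fP)\,\theta\le\sqrt{\psi_2}\,(Pf^2)\,\theta.
$$
The same holds for $Q$, so $\psi_1\le\theta\sqrt{\psi_2}$. Insert this in (4), and use $\ell/\sqrt s\le C\sqrt\ell$ and $2\sqrt{\ell/\beta}\le\ell+1/\beta$. ∎

## Appendix C. Proof of Thm. 2: Power of cheap independence testing

Statistic (1) is unchanged when $g_Y,g_Z$ are replaced by $\bar g_Y,\bar g_Z$, so we make this replacement. Every product $G^Y_{ij}G^Z_{kl}$ then has $L^2$ norm at most $16\sqrt{\psi_2}$. Call $\{a,a+N\}$, for $a\le N=n/2$, a *couple*. Different couples are independent, and $\pi$ preserves each couple. Fix $\delta$.

**The last two sums.** Expand the square of the second sum in (1), with indices $i,j,k,i',j',k'$. By centering, a term has mean zero if one of $j,k,j',k'$ shares its couple with no other index. Each remaining term involves at most four couples, so there are $O(n^4)$ of them.

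The same argument applies to all eight indices in the square of the third sum. Including their prefactors, both sums thus have $L^2$ norm at most $C\sqrt{\psi_2}/n$.

**The first sum.** Let $\nu_a$ be the empirical distribution of the two permuted observations in couple $a$. Let $\delta_{[a]}$ be the coordinate of $\delta$ that governs this couple. The first sum in (1) equals $N^{-2}\sum_{a,b}\bar g(\nu_a,\nu_b)$, and its diagonal has $L^2$ norm at most $16\sqrt{\psi_2}/N$.

We have $\mathbb E\nu_a=\delta_{[a]}\Pi+(1-\delta_{[a]})P\times Q$ and $\bar g(\cdot,P\times Q)=0$. Put $\phi_a=\nu_af-\delta_{[a]}\theta$. It has mean zero and, by convexity, variance at most $\psi_1$. For $a\ne b$, the Hoeffding decomposition is
$$
\bar g(\nu_a,\nu_b)=\delta_{[a]}\delta_{[b]}\theta+\delta_{[b]}\phi_a+\delta_{[a]}\phi_b+\tilde g_{ab},
$$
where the $\tilde g_{ab}$, $a<b$, are orthogonal and have second moments at most $C\psi_2$.

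Set $\rho=N^{-1}\sum_a\delta_{[a]}$ and $\Lambda=N^{-1}\sum_a\phi_a$. Summing over $a\ne b$ produces $\rho^2\theta+2\rho\Lambda$, a degenerate sum, and a correction $-N^{-2}\sum_a\delta_{[a]}(\theta+2\phi_a)$. The last two have $L^2$ norm at most $C\sqrt{\psi_2}/N$. Altogether,
$$
T=\rho^2\theta+2\rho\Lambda+R,\qquad\mathbb E\Lambda^2\le2\psi_1/n,\qquad\mathbb ER^2\le C\psi_2/n^2.
$$

**Applying Prop. 1.** Let block $j$ consist of bins $j$ and $j+s/2$. Each term of the first sum in (1) depends on at most two blocks and their coordinates. The second sum is affine in $\delta$, and the third is constant. Hence $\Lambda$ and $R$ are local of degrees 1 and 2.

Since $\rho\in[0,1]$, we may take $\bar r=1$. With $\eta=\epsilon^2/36$, the Hamming ball bound gives
$$
\Pr(\rho>1-\eta)\le2^{-s/2}(e/\eta)^{\eta s/2}\le(2^{s/2})^{\epsilon/2-1}\le\alpha^\star/3.
$$
Prop. 1 with $\lambda=1/2$ completes the proof. ∎

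## Appendix D. Proof of Thm. 3: Sharpness of the homogeneity threshold

We fix large universal constants $J_0$ and $A$, in that order, and then a small $c_0$. The words "large" and "small" refer to these choices. We use the notation of App. B.

### D.1 A family of alternatives

Each observation carries a label $y$, equal to 1 under $P$ and 0 under $Q$. It also carries independent *marks* $\xi,\xi^*$, which are nonzero with probabilities $q,q^*$. Unless stated otherwise, marks take values in $\{0,1\}$ and have the same law under $P$ and $Q$.

We use $g=\theta yy'+Mg_1$, with one of three choices:

| Choice | $g_1$ | $M$ |
|---|---|---|
| (L) | $y\xi'+\xi y'$ | $\frac14\sqrt{u_1/q}$ |
| (Q) | $\xi\xi^{*\prime}+\xi^*\xi'$ | $\frac14\sqrt{u_2/(qq^*)}$ |
| (Q′) | $\xi\xi'$ | $\sqrt{u_2}/(4q)$ |

Primes refer to the second argument of $g$. In each case $\mathbb EU(S_0)=\theta$ and $\psi_1\le u_1$. Also $\psi_2\le u_2$ as long as $0\le\theta\le\sqrt{u_2}/2$.

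If $|\Omega|<1/(2\alpha)$, then $M=0$ and Prop. 2 prove the theorem. So assume $|\Omega|\ge1/(2\alpha)$. Then $s$ is large. Since $|\Omega|\le e^{s_1h}$, we have $s_1\ge J/2$. The equation defining $r$ then gives
$$
r\le e,\qquad s_1r\ge J/2,\qquad s_1r\ge\sqrt{\mu\ell}. \tag{14}
$$

Let $H(S)=M\sum_{i\ne j}w_{ij}g_1(X_i,X_j)$, and call $H(S)-H(S_0)$ the *gain*. Since $\omega\ge-1$, the difference $U(S)-U(S_0)$ is at least the gain minus $2\theta$. Under (L), equation (12) gives
$$
H(S)=2M\sum_i\xi_iv_i(\rho+e_i). \tag{15}
$$

Let $G_1,G_2,G_3$ be the three summands of $\Gamma(u_1,u_2)$. For a $G$ that is largest up to a constant, we will find an event on which the gain is at least $cG$. Let $p$ be its probability given the data. With $\theta=\min\{cG/3,\sqrt{u_2}/2\}$, we have $U(S)>U(S_0)$ on that event. Either of two conditions then makes the type II error exceed $\beta$.

- **(I) $\Pr(p\ge4\alpha)>2\beta$.** A median of $\mathrm{Bin}(B,4\alpha)$ is at least $\lfloor4\alpha B\rfloor\ge\alpha(B+1)$. So when $p\ge4\alpha$, the test accepts with probability at least $1/2$.
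- **(II) $B=\lceil1/\alpha\rceil-1$ and $\mathbb E\min\{1,p/\alpha\}>2\beta$.** For this $B$, the test accepts with conditional probability at least $(1-\alpha)(1-e^{-Bp})\ge\frac12\min\{1,p/\alpha\}$.

### D.2 The term $G_1$

Use (L), with $\xi=0$ under $Q$. Under $P$, let $\xi=\pm1$ with probability $q/2$ each, where $q=6\beta/n_1$. The mark has mean zero under both laws, so the claims of D.1 remain valid.

With probability at least $3\beta(1-6\beta)>2\beta$, there is exactly one mark and it is negative. Then $H(S_0)=-2M/n_1$. By (15), the gain is at least $M/(2n_1)\ge cG_1$ whenever $|\rho|\le1/2$. By (13), this has probability at least $1-4/(s-1)\ge4\alpha$. Thus (I) holds.

### D.3 The terms $G_2,G_3$ when $J\ge J_0$

This case includes assumption (a). Replace both minima in (3) by their first entries, which can only increase $G_2$ and $G_3$. Put $a=J/800$.

**Lemma D.1 (Selecting the marked bins).** *If $I$ is a set of at most $4a$ bins, then $\Pr(S\supset I,\ \rho\ge r/100)\ge4\alpha$.*

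*Proof.* Let $x=s_1r$ and $z=x/20$. By (14), $z\le s_1/4$, $2\sqrt\mu\le x/100$ and $|I|\le x/100$.

Write $p_i=\Pr(k=i)$, $b=s_1s_2/s$ and $\mu'=s_2^2/s$. Then $b^2=\mu\mu'$, $b\ge s_1/2\ge\mu$ and $\mu'\ge\mu$. For $i+1\le\mu+z$,
$$
\frac{p_{i+1}}{p_i}=\frac{(s_1-i)^2}{(i+1)(s_2-s_1+i+1)}\ge\frac{(1-z/b)^2}{(1+z/\mu)(1+z/\mu')}\ge(1+x/\mu)^{-6}.
$$
The last step uses $1-u\ge(1+u)^{-2}$ for $u\in[0,1/2]$.

The window $|k-\mu|\le2\sqrt\mu$ has probability at least $3/4$. Shift it up by $\lceil0.03x\rceil\le0.04x$. Since $x\log(1+x/\mu)=\ell$, we obtain
$$
\Pr(k\ge\mu+0.02x)\ge\tfrac34e^{-0.24\ell}.
$$

A uniform $S$ becomes a uniform superset of $I$ if we add $I\setminus S$ and delete equally many random bins of $S\setminus I$. This lowers $k$ by at most $|I|\le0.01x$. Finally,
$$
\Pr(S\supset I)=\frac{(s_1)_{|I|}}{(s)_{|I|}}\ge e^{-h|I|}\ge e^{-\ell/200}.
$$
By (13), the required probability is at least $\frac34e^{-0.245\ell}\ge4\alpha$. ∎

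We will use marks that occur with probability $a^*/n$. Let $N^*$ be their number, and define $a^*$ and an event $\mathcal A$ as follows.

- If $J\ge1/\beta$, take $a^*=a$ and $\mathcal A=\{a/2\le N^*\le2a\}$. Then $\Pr(\mathcal A)\ge0.9$.
- Otherwise, take $a^*=8\beta$. Let $\mathcal A$ be the event that $N^*=1$ and the mark lies in the second sample. Then $\Pr(\mathcal A)\ge4\beta(1-8\beta)\ge3\beta$.

In both cases, $N^*/\sqrt{a^*}\ge c\sqrt\lambda\,\chi$ on $\mathcal A$.

**If $G_2$ is largest.** From $G_2\ge G_3$ we get $r\ge n_1^{-1/2}$, so $r/100\ge2/n_1$. Use (L) with $q=a^*/n$. On $\mathcal A$, suppose that $S$ contains all marks and $\rho\ge r/100$. Then (15) gives
$$
H(S)\ge\frac{MN^*r}{100\,n_1}\ge cG_2.
$$
If $J<1/\beta$, then $H(S_0)<0$ on $\mathcal A$. Otherwise, $H(S_0)$ has mean zero and standard deviation at most $\sqrt{u_1/n_1}\le\sqrt\beta\,G_2$. It is then at most $4\sqrt\beta\,G_2$ with probability at least $15/16$. As $\beta$ is small, Lem. D.1 gives (I) in both cases.

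**If $G_3$ is largest.** Use (Q) with $q=a/n$ and $q^*=a^*/n$. Let $N$ count the $\xi$-marks, and condition on a configuration of $\xi^*$-marks in $\mathcal A$.

The rows of $w$ sum to zero and satisfy $\sum_jw_{ij}^2\le3/n_1^3$. So $H(S_0)$ has conditional mean zero and standard deviation at most $3MN^*\sqrt a/n_1^2$. With conditional probability at least $0.8$,
$$
a/2\le N\le2a\qquad\text{and}\qquad H(S_0)\le10MN^*\sqrt a/n_1^2.
$$
If $S$ contains all marks, then $H(S)\ge2M(N-1)N^*/n_1^2$. Since $a$ is large, the gain is at least $MN^*a/(2n_1^2)\ge cG_3$. Lem. D.1 gives (I).

### D.4 The terms $G_2,G_3$ when $J<J_0$

Here assumption (b) must hold. Since $\alpha\le c_0$ and $\ell<J_0h$, the ratio $\lambda$ is small. Moreover $\kappa\le C/\sqrt\lambda$ and $\chi\le C/\sqrt{\lambda\beta}$. We verify (II) using Cauchy–Schwarz:
$$
\mathbb E\min\{1,p/\alpha\}\ge\mathbb E\frac p{\alpha+p}\ge\frac{(\mathbb Ep)^2}{\alpha\,\mathbb Ep+\mathbb Ep^2}. \tag{16}
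$$

Marks will have probability $q=z/n_1$, with $z$ small. Their number $N$ is binomial with mean $z/\lambda$. Given $S$, call a set of one or two points of $S\setminus S_0$ *isolated* if:

- all of its points are marked;
- no other point of $S\cup S_0$ is marked;
- $N\le n_2/(10n_1)$.

By Markov's inequality, a given set of $j\in\{1,2\}$ such points is isolated with probability at least $q^j/2$. Distinct sets give disjoint events.

**The term $G_3$.** Use (Q′) with $z^2=A\beta(\alpha+\lambda^2)$. Consider the event that $S$ contains an isolated pair, required to lie in different bins if $s_1\ge2$. On this event,
$$
H(S)\ge M\Big(\frac2{n_1^2}-\frac{4N}{n_1n_2}\Big),\qquad H(S_0)\le\frac{MN^2}{n_2^2}.
$$
The gain is therefore at least $M/n_1^2=\sqrt{u_2}/(4zn_1)\ge cG_3$.

With probability at least $1-4\lambda$ we have $k<s_1/4$, and then there are at least $cn_1^2$ eligible pairs. Hence $cz^2\le\mathbb Ep\le z^2$.

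If $s_1\ge2$, then $p\le\lambda^2(N)_2$, so $\mathbb Ep^2\le z^4+4z^3\lambda+2z^2\lambda^2$. If $s_1=1$, then $sp$ is at most the number of bins with two or more marks. In that case $s=|\Omega|\ge1/(2\alpha)$, so $\mathbb Ep^2\le z^4+z^2/s\le z^4+2\alpha z^2$.

In both cases $\mathbb Ep^2\le Cz^2(\alpha+\lambda^2)$. The right side of (16) is then at least $cA\beta>2\beta$.

**The term $G_2$.** By D.2, we may assume $G_2>2G_1$. This has two consequences.

First, $r\ge c\sqrt\lambda$, so $\log(1+r/\lambda)\ge h/3$ and $s_1r\le3J_0$. It follows that $r\le C/s_1$ and $\mu\le C\sqrt\lambda\le1/2$.

Second, $s\alpha<1/4$. This forces $s_1\ge2$ and $\alpha/\mu=s\alpha/s_1^2\le1$.

Use (L) with $z=A\beta(\alpha/\mu+\lambda)$, which is small. The bounds on $r$ and $\chi$ give
$$
G_2\le C\sqrt{\frac{u_1}{n_1}}\,\frac1{s_1\sqrt z}.
$$

Consider the event that $k=1$ and $S$ contains an isolated point. On this event, $\rho\ge1/(2s_1)\ge1/n_2$, and the isolated point has $e_i\ge0$ by (12). Equation (15) gives
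$$
H(S)\ge2M\rho\Big(\frac1{n_1}-\frac{2N}{n_2}\Big)\ge\frac M{2s_1n_1},\qquad H(S_0)\le0.
$$
The gain is thus at least $cG_2$.

We have $\Pr(k=1)\ge\mathbb Ek-\mathbb E(k)_2\ge\mu-\mu^2\ge\mu/2$. When $k=1$, the set $S\setminus S_0$ has at least $n_1/2$ points. Therefore $\mathbb Ep\ge\mu z/8$.

A union bound over the marked point and the bin of $S_0$ gives $p\le Ns_1\lambda^2=\lambda\mu N$. Hence $\mathbb Ep\le\mu z$ and $\mathbb Ep^2\le\mu^2(z^2+\lambda z)$. The right side of (16) is at least
$$
\frac{cz}{\alpha/\mu+z+\lambda}\ge cA\beta>2\beta.
$$
This verifies (II) and completes the proof of Thm. 3. ∎
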